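\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\injrad}{injrad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Log}{Log}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Optimal symmetry gaps under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian $n$-manifold with $\Ric\geq-\Lambda$, injectivity radius at least $\eps$ and diameter at most $D$. We show that if $M$ has no smooth circle action, then $\Isom(M)$ has order at most $(2De^{\sqrt\Lambda D}/\eps)^{C(n)}$, and we prove the corresponding bound for the universal cover. This makes two theorems of van Limbeek effective and removes their upper curvature bound. For $n\geq5$ the bound on $|\Isom(M)|$ is optimal up to the value of $C(n)$. Examples show that the lower curvature bound cannot be dropped, and that volume cannot replace injectivity radius.

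For aspherical manifolds we remove the injectivity radius as well, and obtain a conjecture of Farb and Weinberger with a constant depending only on $n$ and $\Lambda D^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isometry group of a closed Riemannian manifold $M$ is a compact Lie group, so it is finite as soon as $M$ carries no circle action. One would like to know how large this finite group can be. Hurwitz answered this for hyperbolic surfaces, and a line of work leading to Dai--Shen--Wei \cite{DSW} treats negative Ricci curvature. Van Limbeek removed the sign condition.

\begin{thm}[{\cite[Theorem 1.2]{vL}}]\label{thm:vl}
If a closed Riemannian $n$-manifold $M$ has no $C^2$ circle action and satisfies $|\Ric|\leq\Lambda$, $\injrad\geq\eps$ and $\diam\leq D$, then $|\Isom(M)|$ is bounded in terms of $n,\Lambda,\eps,D$.
\end{thm}

He proved an analogue for universal covers, observed that at least some of the geometric bounds are needed, and asked for explicit constants. His proof is by compactness. It is supplemented by an explicit estimate only for aspherical manifolds with centerless fundamental group, and that estimate is doubly exponential in $D$. Later work on equivariant convergence \cite{Ha,PR,NSZ} assumes only lower curvature bounds. It is again qualitative, and it yields continuous symmetries of the limit space rather than of the manifolds.

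\subsection*{Main results} We determine the size of the constant in Theorem \ref{thm:vl}, and we do so without the upper curvature bound. For $\Lambda\geq0$ and $0<\eps\leq D$ consider the conditions
\begin{equation}\label{eq:bounds}
\Ric\geq-\Lambda,\qquad \injrad(M)\geq\eps,\qquad \diam(M)\leq D,
\end{equation}
and the scale-invariant number
\[ N:=\frac{2D}{\eps}\,e^{\sqrt\Lambda D}. \]

\begin{thm}\label{thm:closed}
For every $n\geq2$ there is $C=C(n)$ such that every closed Riemannian $n$-manifold $M$ that satisfies \eqref{eq:bounds} and has no nontrivial $C^\infty$ circle action has $|\Isom(M)|\leq N^C$.
\end{thm}

In particular the bound is polynomial in $D/\eps$ when $\Ric\geq0$. The next result sharpens the second main theorem of \cite{vL} in the same way. Here $M$ itself may be collapsed.

\begin{thm}\label{thm:cover}
For every $n\geq2$ there is $C=C(n)$ with the following property. Let $M$ be a closed Riemannian $n$-manifold with $\Ric\geq-\Lambda$, $\injrad(\widetilde M)\geq\eps$ and $\diam(M)\leq D$. Suppose that the deck action on $\widetilde M$ does not extend to an effective proper $C^\infty$ action of a Lie group of positive dimension. Then $[\Isom(\widetilde M):\pi_1(M)]\leq N^C$.
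\end{thm}

\begin{rmk}\label{rmk:reif}
In both theorems the bound on the injectivity radius can be weakened: it suffices that all balls of radius $r\leq\eps$ have at least $1-\delta(n)$ times the Euclidean volume. The main point, however, is the estimate. Qualitatively, the upper Ricci bound can be removed by smoothing \cite{PWY}, and the difference between $C^2$ and $C^\infty$ circle actions is settled by \cite{Pa}.
\end{rmk}

\begin{thm}[Optimality]\label{thm:sharp}
For every $n\geq5$ there are $c,A>0$ such that, whenever $\sqrt\Lambda D\geq A$ and $D/\eps\geq A$, some $n$-manifold satisfying the hypotheses of Theorem \ref{thm:closed} has $|\Isom(M)|\geq N^c$.
\end{thm}

One might hope to replace the injectivity radius by the volume, or to have a bound with no curvature assumption. Both statements are false.

\begin{thm}\label{thm:examples}
In each of the following classes, for suitable $c,C>0$, there are closed $n$-manifolds with no nontrivial smooth circle action and with arbitrarily large cyclic groups of isometries.
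\begin{enumerate}[(1)]
\item $\Ric\geq-C$, $\vol\geq c$, $\diam\leq C$, for any $n\geq5$.
\item $\sec\leq C$, $\injrad\geq c$, $\vol\leq C$, $\diam\leq C$, for any $n\geq7$ in which there is an exotic sphere.
\end{enumerate}
\end{thm}

\subsection*{Applications} For aspherical manifolds the method needs neither injectivity radius nor volume.

\begin{thm}\label{thm:asph}
For every $n\geq2$ there is $C=C(n)$ with the following property. Let $M$ be a closed aspherical Riemannian $n$-manifold with $\Ric\geq-\Lambda$ and $\diam(M)\leq D$, and suppose that $\pi_1(M)$ has no nontrivial normal abelian subgroup. Then every discrete group $I$ with $\pi_1(M)\subseteq I\subseteq\Isom(\widetilde M)$ satisfies
\[ [I:\pi_1(M)]\leq e^{C(1+\sqrt\Lambda D)}. \]
\end{thm}

The hyperbolic manifolds in Section \ref{sec:examples} show that the exponential growth is necessary. A related qualitative result is Zamora's theorem \cite{Za} that such manifolds $M$ do not collapse.

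Suppose in addition that $M$ is smoothly irreducible, that is, no finite cover is diffeomorphic to a nontrivial product. Farb and Weinberger proved that $M$ is locally symmetric if $[\Isom(\widetilde M):\pi_1(M)]=\infty$ \cite[Theorem 1.3]{FW}. They conjectured that it suffices for the index to exceed a number depending on $\pi_1(M)$ \cite[Conjecture 1.6]{FW}. Van Limbeek obtained an ineffective number depending on all the bounds of Theorem \ref{thm:vl}. Theorem \ref{thm:asph} and \cite[Theorem 1.3]{FW} immediately give the following.

\begin{cor}
Let $M$ be as in Theorem \ref{thm:asph} and smoothly irreducible. If $[\Isom(\widetilde M):\pi_1(M)]>e^{C(1+\sqrt\Lambda D)}$, then $M$ is isometric to a locally symmetric space of noncompact type.
\end{cor}

We do not prove the conjecture itself, which allows no dependence on $\Lambda D^2$.

\subsection*{Outline of proofs} If there are more than $N^C$ isometries, then one of them is very close to the identity on some ball. The key step (Proposition \ref{prop:prop}) is that it stays close to the identity at distance $D$, with a loss that is only a power of $N$. The model is the identity $\nabla\log|K|=-\dv(K\otimes K/|K|^2)$ for a Killing field $K$. The right side is the divergence of a bounded tensor, which forces $\log|K|$ to have bounded mean oscillation. We prove a version of this for a single isometry.

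Next we smooth the metric and embed the small isometry in a canonical flow, which is periodic because the isometry has finite order. On the universal cover a single flow is not enough. There we assemble the shortest isometries into a lattice in some $\R^r$, and extend the action of the lattice to $\R^r$.

Several ideas are borrowed. Logarithmic estimates for Sobolev vector fields go back to Crippa--De Lellis \cite{CD}, and related distortion estimates under Ricci bounds are due to Colding--Naber \cite{CN}. Inequality \eqref{eq:logK} is a variant of the Green function estimate of Bru\`e--Semola \cite{BS}, proved by the commutator computation of Ambrosio--Trevisan \cite{AT}. The use of short elements, frame bundles and averaging comes from collapsing theory \cite{Gr,GMR,CFG}. Our examples are self-covering mapping tori, like those of \cite{CWY} discussed in \cite{vL}, and their metrics adapt constructions of Perelman \cite{Pe1} and Farrell--Jones \cite{FJ}.

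\subsection*{Outline of the paper} Section \ref{sec:prelim} collects the tools, and Section \ref{sec:prop} proves the propagation estimate. Theorems \ref{thm:closed} and \ref{thm:cover} are proved in Section \ref{sec:main}, Theorem \ref{thm:asph} in Section \ref{sec:asph}, and Theorems \ref{thm:sharp} and \ref{thm:examples} in Section \ref{sec:examples}. An algebraic lemma is postponed to Section \ref{sec:lattice}.

\section{Preliminaries}\label{sec:prelim}

The manifolds $M$ and $X$ are connected. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and may change from line to line. We write $V(x,r)=\vol B(x,r)$, and $d_a(x)=d(x,ax)$ for the displacement of an isometry $a$. Note that $d_a$ is $2$-Lipschitz and $d_{ab}\leq d_a+d_b$. The Bishop--Gromov inequality is used without comment.

\subsection{The heat kernel} Let $X$ be complete with $\Ric\geq-1$ and heat kernel $h_t$. Put $G_t(x,y)=V(x,\sqrt t)^{-1}e^{-cd(x,y)^2/t}$, where $c$ may decrease from line to line. For $0<t\leq1$ we have \cite{LY,SC}
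\begin{equation}\label{eq:heat}
\begin{gathered}
h_t+\sqrt t\,|\nabla h_t|+t|\Delta h_t|\leq CG_t,\\
h_t(x,y)\geq c/V(x,\sqrt t)\quad\text{if } d(x,y)\leq\sqrt t.
\end{gathered}
\end{equation}

\subsection{Smoothing}
\begin{lem}\label{lem:smooth}
There is $r_0=r_0(n)\geq10$ with the following property. Let $(X,g)$ be a Riemannian cover of a closed manifold, with $\Ric\geq-r_0^{-2}$ and $\injrad(X)\geq r_0$. Then $V(x,1)\geq c$ for all $x$, and there is a complete $\Isom(X,g)$-invariant metric $\bar g$ such that
\begin{enumerate}[(1)]
\item $|\nabla^j\Rm_{\bar g}|\leq C_j$ for all $j$, $\injrad(\bar g)\geq c$, and $d\vol_{\bar g}\leq C\,d\vol_g$;
\item the distances satisfy $\bar d\leq2\sqrt d$ when $d\leq1$, and $d\leq2\sqrt{\bar d}$ when $\bar d\leq1$. In particular $\bar d\leq2d+2$ and $d\leq2\bar d+2$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $r_0$, balls of any fixed radius have almost Euclidean volume and isoperimetric constant by \cite{AC}. In the setting of Remark \ref{rmk:reif} this follows from \cite{CM}. We apply Perelman's pseudolocality theorem \cite{Pe2} in the form \cite[Theorem 1.6, Remark 1.7, Lemma 1.11]{HKRX}. It says that the Ricci flow $g(t)$ exists on $[0,1]$ with $|\Rm|\leq\alpha/t$, where $\alpha$ is as small as we wish, that $g(t)$-balls of radius $\sqrt t$ have volume at least $ct^{n/2}$, and that $|d_t-d_0|\leq\sqrt t$ whenever one of the two distances is at most $\sqrt t$.

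Put $\bar g=g(1)$. Isometries are preserved, by uniqueness of complete flows of bounded curvature. Part (1) follows from Shi's estimates, from \cite{CGT}, and from the preservation of the lower scalar curvature bound. For small $\alpha$ we have $t^{1/4}d_t\leq d_1\leq t^{-1/4}d_t$. Taking $t=d_0^2$ and $t=d_1$ gives (2).
\end{proof}

\subsection{The frame bundle}\label{sec:frame} Let $\pi\colon P\to X$ be the orthonormal frame bundle of $\bar g$, and $m=\dim P$. The solder form and the connection form give a parallelism $\omega\colon TP\to\mathfrak e:=\R^n\oplus\mathfrak{so}(n)$, and hence a metric on $P$. Isometries of $X$ act freely on $P$ and preserve $\omega$. The group $O(n)$ changes $\omega$ by orthogonal maps of $\mathfrak e$. For $\xi\in\mathfrak e$ let $t\mapsto E(u,t\xi)$ be the flow line of $\omega^{-1}(\xi)$ starting at $u$.

By Lemma \ref{lem:smooth}(1), $P$ has bounded geometry and all derivatives of $\omega$ are bounded. So there is $\eta_0=\eta_0(n)$ such that, if $d(u,u')\leq3\eta_0$, exactly one $\xi$ with $|\xi|\leq6\eta_0$ satisfies $E(u,\xi)=u'$. We call it $\Log(u,u')$. The map $\Log$ is smooth, $d\leq|\Log|\leq2d$, and by Taylor expansion at the diagonal
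\begin{equation}\label{eq:dlog}
d\Log_{(u,u')}(v,v')=\omega(v')-\omega(v)+O\big(d(u,u')\big)(|v|+|v'|).
\end{equation}

For an isometry $a$ put $|a|_u=d(u,au)\in[0,\infty]$. This is symmetric and subadditive in $a$. Let $\xi(a)=\Log(u,au)$. Since $\Log(au,abu)=\xi(b)$, integrating \eqref{eq:dlog} gives $|\xi(ab)-\xi(a)-\xi(b)|\leq C(|a|_u+|b|_u)|b|_u$. After decreasing $\eta_0$ we conclude that
\begin{align}
|a^{-1}b^{-1}ab|_u&\leq C(|a|_u+|b|_u)^2&&\text{if } |a|_u,|b|_u\leq\eta_0,\label{eq:comm}\\
|a^k|_u&\geq k|a|_u/4&&\text{if } |a^j|_u\leq\eta_0\text{ for }1\leq j\leq k.\label{eq:pow}
\end{align}
Finally, in the metric $\bar g$, we have $d_a\leq C|a|_u$ on $B(\pi u,2)$. Conversely, if $d_a\leq c$ on $B(\pi u,1)$ then $|a|_u\leq\eta_0$, as one sees in normal coordinates.

\subsection{Groups with short elements} Let $I$ be a group of isometries of a complete simply connected manifold $X$, and suppose that the translates of $\overline B(p,D)$ cover $X$. Put
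\[ \Omega=\{\gamma\in I: d(p,\gamma p)<4D\}. \]
Let $\|\cdot\|\colon I\to[0,\infty]$ be symmetric and subadditive, with $\|1\|=0$ and $\min_{a\neq1}\|a\|=1$. Write $S(R)=\{a:\|a\|\leq R\}$. On $\R^r$ we use the sup norm.

\begin{lem}\label{lem:lattice}
For every $m\geq1$ there is $\kappa=\kappa(m)\geq1$ with the following property. Let $Q\geq2$ and $H=Q^\kappa$. Assume that $S(H)\subseteq\Omega$ and that
\begin{enumerate}[(a)]
\item the elements of $S(H)$ commute;
\item $\|a^k\|\geq k\|a\|/Q$ whenever $k\geq1$ and $k\|a\|\leq H$;
\item $\#S(R)\leq(Q^2R)^m$ for $1\leq R\leq H$;
\item $\|\gamma a\gamma^{-1}\|\leq Q\|a\|$ for $a\in S(H)$ and $\gamma\in\Omega$.
\end{enumerate}
Then there are a lattice $L$ with $\Z^r\subseteq L\subset\R^r$ and $1\leq r\leq m$, a nontrivial homomorphism $\iota\colon L\to I$, and a linear action $\gamma\mapsto\gamma_*$ of $I$ on $\R^r$ preserving $L$, such that for $\gamma\in I$ and $l\in L$
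\[ \iota(\gamma_*l)=\gamma\iota(l)\gamma^{-1},\qquad \iota(l)_*=\mathrm{id},\qquad \|\iota(l)\|\leq H(1+|l|). \]
Moreover $|\gamma_*t|\leq H|t|$ for $\gamma\in\Omega$ and $t\in\R^r$.
\end{lem}

The proof is given in Section \ref{sec:lattice}.

\section{Displacement of small isometries}\label{sec:prop}

\begin{prop}\label{prop:prop}
For $v,\eta\in(0,1)$ there is $C_0=C_0(n,v,\eta)$ with the following property. Let $X$ be a complete $n$-manifold with $\Ric\geq-\Lambda$, where $0\leq\Lambda\leq1$, and with $\theta:=\inf_xV(x,1)>0$. Suppose that $V(p,1),V(q,1)\geq v$ and $d(p,q)\leq\ell$, where $\ell\geq2$. Put $T=\ell e^{\sqrt\Lambda\ell}(1+\theta^{-1})$. If an isometry $f$ has $d_f\leq T^{-C_0}$ on $B(p,1)$, then $d_f\leq\eta$ on $B(q,1)$.
\end{prop}

\begin{proof}
Let $B$ be a ball of radius $R\geq1$ with $R\sqrt\Lambda\leq4$, and let $Y$ be a smooth vector field supported in $3B$. For a function $K$ on $X\times X$, we write $YK$ for its derivative along $(Y(x),Y(y))$. Put
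\[ \mathcal M(x)=\sup_{0<s\leq1}\int G_s(x,z)|\nabla Y|(z)\,dz. \]
The part of this integral with $d(x,z)\leq1$ vanishes for $x\notin4B$. It is controlled by the Hardy--Littlewood maximal function over radii at most $2$, which is bounded on $L^2$. The other part is at most $C\int G_1(x,z)|\nabla Y|\,dz$, whose integral in $x$ is at most $C\|\nabla Y\|_1$. Hence
\begin{equation}\label{eq:max}
\int_X\mathcal M\leq C\vol(B)^{1/2}\|\nabla Y\|_2.
\end{equation}

\textbf{Step 1 (Differentiating the heat kernel).} We claim that for $t\leq1$
\begin{equation}\label{eq:Yh}
|Yh_t|(x,y)\leq C\big(\mathcal M(x)+\mathcal M(y)\big)G_t(x,y).
\end{equation}
Let $a=h_s(x,\cdot)$, $b=h_{t-s}(y,\cdot)$ and $J_{xy}(s)=\int a\,Yb$. Then
\[ J_{xy}(0^+)+J_{yx}(0^+)=Yh_t(x,y), \]
while $J_{xy}+J_{yx}=-\int ab\dv Y$ at $s=t/2$. Integration by parts gives
\[ J_{xy}'(s)=\int\big(\langle\nabla a,\nabla b\rangle+a\Delta b\big)\dv Y-\int(\mathcal L_Yg)(\nabla a,\nabla b). \]
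For $s\leq t/2$ we have $G_s(x,z)G_{t-s}(y,z)\leq CG_s(x,z)G_t(x,y)$, with a smaller $c$ on the right. So \eqref{eq:heat} gives $|J'_{xy}(s)|\leq C(st)^{-1/2}\mathcal M(x)G_t(x,y)$, and it bounds the term at $s=t/2$ by $C\mathcal M(x)G_t(x,y)$. Integrating over $0<s<t/2$ proves \eqref{eq:Yh}.

\textbf{Step 2 (A logarithm of the displacement).} For $0<\delta\leq\frac12$ put
\[ K=\theta^{-1}+\int_{\delta^2}^1t^{-2}h_t\,dt,\qquad \sigma(x,y)=\min\{1,\delta+d(x,y)\}. \]
We have $\int_{\delta^2}^1t^{-2}G_t\,dt\leq C\sigma^{-2}V(x,\sigma)^{-1}$. This is clear for the range $t\geq\sigma^2/4$. If the remaining range is nonempty, then $d(x,y)\geq\sigma/2$ and the Gaussian factor gives the bound. If $\sigma\leq\frac12$, the range $\sigma^2\leq t\leq4\sigma^2$ gives a matching lower bound for $K$. Otherwise the term $\theta^{-1}$ does. Thus, with constants independent of $\delta$,
\begin{gather}
K(x,y)\asymp\theta^{-1}+\sigma^{-2}V(x,\sigma)^{-1},\label{eq:K}\\
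|Y\log K|(x,y)\leq C\big(\mathcal M(x)+\mathcal M(y)\big).\label{eq:logK}
\end{gather}

Let $\lambda=\log K$ and $u(x)=\lambda(x,fx)$. Since $\lambda(fx,fy)=\lambda(x,y)$,
\[ Yu(x)=\partial_1\lambda(x,fx)\,Y(x)+\partial_2\lambda(f^{-1}x,x)\,Y(x). \]
Integrate over $X$, and substitute $fx$ for $x$ in the second term. As $f$ preserves volume, we get $\int Yu=\int(Y\lambda)(x,fx)\,dx$. By \eqref{eq:logK} and \eqref{eq:max},
\begin{equation}\label{eq:dual}
\Big|\int u\dv Y\Big|\leq C\vol(B)^{1/2}\|\nabla Y\|_2.
\end{equation}
By approximation this holds for all $W^{1,2}$ fields supported in $2B$.

\textbf{Step 3 (Mean oscillation).} Let $u_B$ be the mean of $u$ on $B$, and let $\phi=(u-u_B)1_B$. Choose $\rho\in C_c^\infty(2B)$ with $0\leq\rho\leq1$, with $\rho=1$ on $B$, and with $|\nabla\rho|\leq2/R$. Buser's Poincar\'e inequality \cite{Bu} gives $|\int\phi\chi|\leq CR\|\phi\|_2\|\rho\nabla\chi\|_2$ for every smooth $\chi$. So the $L^2$-closure of the fields $\rho\nabla\chi$ contains a field $Z$ with $\|Z\|_2\leq CR\|\phi\|_2$ and $\int\langle Z,\rho\nabla\chi\rangle=-\int\phi\chi$ for all $\chi$.

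Put $Y=\rho Z$. Then $\dv Y=\phi$. Also $dY^\flat=2\,d\rho\wedge Z^\flat$, because this holds for each $\rho\nabla\chi$ in place of $Z$. Hence $Y\in W^{1,2}$, and Bochner's formula gives
\[ \|\nabla Y\|_2^2\leq\|dY^\flat\|_2^2+\|\dv Y\|_2^2+\Lambda\|Y\|_2^2\leq C\|\phi\|_2^2. \]
Since $\int u\phi=\|\phi\|_2^2$, inequality \eqref{eq:dual} yields $\int_B|u-u_B|^2\leq C\vol(B)$.

\textbf{Step 4 (End of the proof).} By Step 3, $|u_{B'}-u_B|\leq C$ whenever $B'\subseteq B$ is a ball of at least half the radius. Starting from $B(p,1)$, increase the radius to $\min\{\ell,\Lambda^{-1/2}\}$, move along a geodesic to $q$, and decrease the radius again. This takes at most $C(\log\ell+\sqrt\Lambda\ell)$ steps, so
\[ |u_{B(p,1)}-u_{B(q,2)}|\leq C\log T. \]
From now on constants may depend on $v$ and $\eta$. Take $\delta=T^{-C_0}$ and put $A=(n+2)\log(1/\delta)$. On $B(p,1)\cup B(q,2)$ we have $V(x,s)\asymp s^n$ for $s\leq1$. By \eqref{eq:K} and the hypothesis on $f$, we have $u\geq A-C$ on $B(p,1)$ and $u\leq A+C$ on $B(q,2)$. So the nonnegative function $A+C-u$ has mean at most $C\log T$ on $B(q,2)$.

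Consequently every ball of radius $\eta/4$ centered in $B(q,1)$ contains a point $z$ with $u(z)\geq A-C\log T$. If $C_0$ is large, then \eqref{eq:K} and $\theta^{-1}\leq T$ force $d_f(z)\leq\eta/2$. Since $d_f$ is $2$-Lipschitz, we are done.
\end{proof}

\section{Isometries of closed manifolds and of universal covers}\label{sec:main}

For Theorem \ref{thm:closed} let $X=M$ and $\Gamma=1$. For Theorem \ref{thm:cover} let $X=\widetilde M$ and $\Gamma=\pi_1(M)$. In both cases the hypothesis implies that $I=\Isom(X,g)$ is discrete.

Rescale $g$ so that $\min\{\eps,\Lambda^{-1/2}\}=r_0$, and let $\bar g$ and $P$ be as in Section \ref{sec:prelim}. Keeping $N$ fixed, replace $D$ by $3D$, so that it bounds the diameter of $M$ in both metrics. Then $D\geq10$ and $De^{\sqrt\Lambda D}\leq N^C$. Balls of radius $4D$ in either metric have volume at most $N^C$.

\begin{lem}\label{lem:linear}
There is $Q=N^C$ such that, if $\bar d(\pi u,\pi u')\leq4D$ and $a\in I$ satisfies $|a|_u\leq1/Q$, then $|a|_{u'}\leq Q|a|_u$.
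\end{lem}

\begin{proof}
Suppose that $|a|_u\leq N^{-C_1}$. By Section \ref{sec:frame} and Lemma \ref{lem:smooth}(2), the $g$-displacement of $a$ on $B_g(\pi u,1)$ is at most $CN^{-C_1/2}$. If $C_1$ is large, Proposition \ref{prop:prop} makes the $g$-displacement on $B_g(\pi u',4)$ so small that $|a|_{u'}\leq\eta_0$. Apply this to $a,a^2,\dots,a^k$ with $k=\lfloor N^{-C_1}/|a|_u\rfloor$. By \eqref{eq:pow} we get $|a|_{u'}\leq4\eta_0/k\leq8\eta_0N^{C_1}|a|_u$.
\end{proof}

For the rest of the section $X$ carries the metric $\bar g$. Fix $p\in X$ and a frame $u_0$ at $p$, and put $\delta=\min_{a\neq1}|a|_{u_0}$. The balls of radius $\delta/2$ about the points of $Iu_0$ are disjoint, and $\vol(\Gamma\backslash P)\leq N^C$. Hence
\[ \min\{\delta,1\}^m\leq N^C/[I:\Gamma]. \]
It therefore suffices to reach a contradiction when $\delta\leq N^{-C'}$, where $C'=C'(n)$ is as large as we like.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
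By Lemma \ref{lem:linear}, some $a\neq1$ has $|a|_u\leq\eta_0$ for all $u\in P$. Define
\[ \xi(u)=\Log(u,au),\qquad \Phi_t(u)=E(u,t\xi(u)). \]
Let $u'=\Phi_t(u)$. As $a$ commutes with the flow of $\omega^{-1}(\xi(u))$,
\[ E(u',\xi(u))=E\big(u,(1+t)\xi(u)\big)=E(au,t\xi(u))=au'. \]
By uniqueness $\xi(u')=\xi(u)$, and so $\Phi_s\Phi_t=\Phi_{s+t}$. The smooth flow $\Phi$ commutes with $O(n)$, so it descends to $M$, and $\Phi_1=a$. Since $a$ is nontrivial and of finite order, $\Phi$ defines a nontrivial smooth circle action. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
\textbf{Step 1 (The lattice).} Put $\|a\|=|a|_{u_0}/\delta$, and take $Q=N^C$ as in Lemma \ref{lem:linear}, with $C$ large. For large $C'$ the hypotheses of Lemma \ref{lem:lattice} hold. Indeed, (a) follows from \eqref{eq:comm} because $CH^2\delta^2<\delta$, and (b) follows from \eqref{eq:pow}. Part (c) is a volume count in $P$. Part (d) is Lemma \ref{lem:linear}, since $|\gamma a\gamma^{-1}|_{u_0}=|a|_{\gamma^{-1}u_0}$.

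Let $L\subset\R^r$ and $\iota$ be as in Lemma \ref{lem:lattice}. Let $\eta=N^{-C_2}$, where $C_2$ is a large constant chosen before $C'$. By Lemma \ref{lem:linear} we may assume that
\begin{equation}\label{eq:tiny}
|\iota(l)|_w\leq\eta^2\quad\text{if } \pi w\in B(p,2D)\text{ and }|l|\leq10H.
\end{equation}
Our goal is to extend the action of $L$ on $P$ to $\R^r$, compatibly with $I$.

\textbf{Step 2 (Balanced maps).} Choose a smooth $b\colon X\to[0,1]$ supported in $B(p,D+2)$, equal to $1$ on $B(p,D+1)$, with $|db|\leq2$. Put
\[ \beta_\gamma(x)=b(\gamma^{-1}x)\Big/\sum_{\gamma'\in I}b(\gamma'^{-1}x). \]
Let $n_0=\#\{\gamma:d(p,\gamma p)<1\}$. The denominator is at least $n_0$. An open ball of radius $\frac12$ contains $\gamma p$ for at most $n_0$ elements $\gamma$, and $N^C$ such balls cover $B(x,D+2)$. Hence $\sum_\gamma|d\beta_\gamma|\leq N^C$.

Let $\nu$ be Lebesgue measure on $\Pi=[0,1]^r$, and put $\nu_x=\sum_\gamma\beta_\gamma(x)\,\gamma_*\nu$. Then $\nu_{\gamma x}=\gamma_*\nu_x$, and each $\nu_x$ projects to the Haar probability measure of $\R^r/L$.

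Consider continuous maps $\varphi\colon\R^r\to P$ with $\varphi(t+l)=\iota(l)\varphi(t)$ for $l\in L$. Call $\varphi$ \emph{short} if, for some $\gamma\in I$, we have $\pi\varphi(0)\in B(\gamma p,D+1)$ and $\varphi(\gamma_*\Pi)\subseteq B(\varphi(0),\eta)$. Call $\varphi$ \emph{balanced} if the $L$-periodic function
\[ F_\varphi(t)=\int_{\R^r}\Log\big(\varphi(t),\varphi(t+s)\big)\,d\nu_{\pi\varphi(t)}(s) \]
is defined and constant. Both properties are preserved by $O(n)$ and by $\varphi\mapsto\gamma\circ\varphi\circ\gamma_*^{-1}$ for $\gamma\in I$. A translate $\varphi(\cdot+t)$ of a balanced map is balanced.

\textbf{Step 3 (Existence and uniqueness).} We claim that each $w\in P$ is the value at $0$ of a unique short balanced map $\varphi_w$, that $\varphi_w$ depends smoothly on $w$, and that its translates are short. By invariance it suffices to work at and near a point $w_0$ over $\overline B(p,D)$.

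Choose a continuous $\chi\geq0$ supported in $[-1,1]^r$ with $\sum_{l\in L}\chi(t-l)=1$. Let $\varphi^0(t)$ be the Riemannian center of mass of the points $\iota(l)w_0$ with weights $\chi(t-l)$. This map is equivariant, and by \eqref{eq:tiny} it satisfies $d(\varphi^0(t),w_0)\leq C\eta^2$ for $|t|\leq5H$. For $\psi$ in the ball $\|\psi\|_\infty\leq6\eta$ of the Banach space $C^0(\R^r/L,\mathfrak e)$ put
\[ \varphi^\psi(t)=E(\varphi^0(t),\psi(t)). \]
Every short $\varphi$ with $d(\varphi(0),w_0)\leq\eta$ has this form. Indeed, the element $\gamma$ in the definition lies in $\Omega$, and each $t\in\Pi$ differs from a point of $\gamma_*\Pi$ by some $l\in L$ with $|l|\leq H+1$. So \eqref{eq:tiny} gives $d(\varphi,\varphi^0)\leq3\eta$.

For $t\in\Pi$, only elements of $\Omega$ contribute to $\nu_{\pi\varphi^\psi(t)}$. Hence $|s|\leq H$ on the support of this measure, and both arguments of $\Log$ lie in $B(w_0,7\eta)$. The map $\psi\mapsto F_{\varphi^\psi}$ is therefore defined and smooth. By \eqref{eq:dlog} its derivative is
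\[ \dot\psi\longmapsto\int_{\R^r/L}\dot\psi\;-\;\dot\psi+O(N^C\eta)\|\dot\psi\|_\infty, \]
where the error includes the derivatives of the $\beta_\gamma$. Define
\[ \Psi(\psi)=\psi(0)+F_{\varphi^\psi}(0)-F_{\varphi^\psi}\in C^0(\R^r/L,\mathfrak e). \]
For large $C_2$ we have $\|D\Psi-\mathrm{id}\|\leq\frac12$, and $\|\Psi(0)\|_\infty\leq C\eta^2$. Also, $\Psi(\psi)$ equals a constant $\zeta\in\mathfrak e$ if and only if $\varphi^\psi$ is balanced and $\psi(0)=\zeta$.

Thus $\Psi$ is injective, which gives uniqueness. For $|\zeta|<\eta/100$ the contraction principle gives a solution with $\|\psi\|_\infty\leq\eta/20$, depending smoothly on $\zeta$. The points $E(\varphi^0(0),\zeta)$ parametrize a neighborhood of $w_0$. The solution maps $2\Pi$ into $B(w_0,\eta/10)$, so its translates by $t\in\Pi$ are short. Translation by $l\in L$ is the action of $\iota(l)\in I$, because $\iota(l)_*=\mathrm{id}$. So all translates are short, and the claim is proved.

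\textbf{Step 4 (The Lie group).} Put $\Phi_t(w)=\varphi_w(t)$. By uniqueness, $\Phi$ commutes with $O(n)$ and
\[ \Phi_s\Phi_t=\Phi_{s+t},\qquad \Phi_l=\iota(l),\qquad \gamma\Phi_t\gamma^{-1}=\Phi_{\gamma_*t}. \]
It is a continuous action by diffeomorphisms, hence a smooth action \cite[\S5.2]{MZ}, and it descends to $X$. So the Lie group
\[ G=(\R^r\rtimes I)/\{(-l,\iota(l)):l\in L\} \]
acts smoothly on $X$. The action is proper, because $I$ acts properly and $G=\Pi\cdot I$. The quotient of $G$ by the kernel of the action still contains $I$. It has positive dimension, since $\iota$ is nontrivial. This contradicts the hypothesis.
\end{proof}

\section{Isometry groups in the aspherical case}\label{sec:asph}

\begin{proof}[Proof of Theorem \ref{thm:asph}]
Let $X=\widetilde M$ and $\Gamma=\pi_1(M)$. In this section $N=2e^{\sqrt\Lambda D}$, $m=n(n+1)$ and $\alpha=1/(20\kappa(m))$. We will apply Lemma \ref{lem:lattice} at a single almost Euclidean ball.

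\textbf{Step 1 (A good ball).} By Guth's theorem \cite{Gu}, for every $R$ some $R$-ball in $X$ has volume at least $cR^n$. Take $R=\min\{D,\Lambda^{-1/2}\}$. Regular points are dense in noncollapsed Ricci limit spaces \cite{CC}. So by compactness, for every $\eps_1>0$ there are a point $p$ and a scale between $c(n,\eps_1)R$ and $R/10$ with the following property: after this scale is normalized to $1$, we have $\Lambda\leq\eps_1$, and $B(p,1/\eps_1)$ is $\eps_1$-close to a Euclidean ball in the Gromov--Hausdorff sense. We will fix $\eps_1=\eps_1(n)$. After the normalization, $10\leq D\leq N^C$ and $\inf_xV(x,1)\geq N^{-C}$.

We use two facts about small $\eps_1$. First, all balls $B(x,s)$ with $x\in B(p,2)$ and $s\leq1$ are $o(1)s$-close to Euclidean balls as $\eps_1\to0$ \cite[Appendix 1]{CC}. Second, by the canonical Reifenberg theorem \cite[Theorem 7.10]{CJN} there is a harmonic map $F\colon B(p,2)\to\R^n$ with
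\begin{equation}\label{eq:reif}
c\,d(x,y)^{1+\alpha}\leq|F(x)-F(y)|\leq C\,d(x,y).
\end{equation}
Choose $x_0,\dots,x_n\in B(p,\frac12)$ corresponding to $0,e_1/4,\dots,e_n/4$, and put
\[ |a|=\sup_{B(p,1)}d_a,\qquad \sigma(a)=\max_jd_a(x_j). \]

\textbf{Step 2 (Powers).} We need a quantitative form of the absence of small subgroups (compare \cite{PR}). If $\eta$ and $\eps_1$ are small, then $|a|\leq\eta$ implies $|a^q|\geq2^{-\alpha}q|a|$ for $1\leq q\leq20$. Otherwise take counterexamples with $\eta,\eps_1\to0$, and rescale them by $1/|a|$ at a point of $\overline B(p,1)$ where $d_a=|a|$. In the limit we get an isometry of $\R^n$ that has displacement $1$ at the origin and at most $1$ on arbitrarily large balls. It is a unit translation, which is a contradiction. We deduce that
\begin{equation}\label{eq:pow2}
|a^k|\geq\tfrac13k^{1-\alpha}|a|\quad\text{if }|a^j|\leq\eta\text{ for }1\leq j\leq k.
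\end{equation}
Indeed, for $k\geq10$ write $k=2^iq+s$ with $10\leq q<20$ and $0\leq s<2^i$. Then $|a^s|\leq\sum_{j<i}|a^{2^j}|\leq2|a^{2^i}|$, so $|a^k|\geq7|a^{2^i}|\geq7(k/20)^{1-\alpha}|a|$.

After decreasing $\eps_1$, comparison with $\R^n$ shows that $\sigma(a)\leq c$ implies $|a|\leq\eta$. By Proposition \ref{prop:prop} with $q=\gamma^{-1}p$, the condition $|a|\leq N^{-C}$ implies $|\gamma a\gamma^{-1}|\leq\eta$ for $\gamma\in\Omega$. Applying these two statements to powers, and using \eqref{eq:pow2}, we obtain
\begin{align}
|a|&\leq C\sigma(a)^{1-\alpha}&&\text{if }\sigma(a)\leq c,\label{eq:test}\\
|\gamma a\gamma^{-1}|&\leq N^C|a|^{1-\alpha}&&\text{if }|a|\leq N^{-C},\ \gamma\in\Omega.\label{eq:conj}
\end{align}

\textbf{Step 3 (A normal abelian subgroup).} Let $\delta=\min_{a\neq1}|a|$. At least $[I:\Gamma]$ elements of $I$ move $p$ by at most $D$, and for $s\leq1$ the ball $B(p,D+1)$ is covered by $N^Cs^{-n}$ balls of radius $s$. So if $[I:\Gamma]>N^Cs^{-m}$, then some $a\neq1$ has $\sigma(a)\leq2s$. By \eqref{eq:test} it suffices to rule out $\delta\leq N^{-C'}$ for a large $C'$.

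Put $\|a\|=|a|/\delta$ and $Q=\delta^{-2\alpha}$, so that $H=\delta^{-1/10}$. Conditions (b) and (d) of Lemma \ref{lem:lattice} follow from \eqref{eq:pow2} and \eqref{eq:conj}. By \eqref{eq:test}, distinct elements of $I$ send $(x_0,\dots,x_n)$ to tuples at distance at least $\delta/Q$. This gives $\#S(R)\leq(CQR)^m$, and hence (c).

For (a), let $a,b\in S(H)$. The map $\xi_a=F\circ a-F$ is harmonic and bounded by $C|a|$ on $B(p,1)$. By the Cheng--Yau gradient estimate, $|\nabla\xi_a|\leq C|a|$ on $B(p,\frac34)$. Hence
\[ F(abx_j)-F(bax_j)=\big(\xi_a(bx_j)-\xi_a(x_j)\big)-\big(\xi_b(ax_j)-\xi_b(x_j)\big) \]
has norm at most $C|a||b|\leq C\delta^{9/5}$. By \eqref{eq:reif} and \eqref{eq:test} we get $|(ba)^{-1}ab|\leq C\delta^{3/2}<\delta$, so $ab=ba$. Lemma \ref{lem:lattice} now gives a nontrivial normal abelian subgroup $A=\iota(L)$ of $I$.

\textbf{Step 4 (End of the proof).} By hypothesis $A\cap\Gamma=1$, so $A$ is finite. We conclude with a classical argument of Borel. Let $a\in A$ have prime order $\ell$. Let $\Gamma_0$ be a finite index subgroup of $\Gamma$ that centralizes $a$ and preserves orientation. By Smith theory the fixed set $X^a$ is a nonempty $\Z/\ell$-acyclic submanifold. Hence
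\[ H_n(X^a/\Gamma_0;\Z/\ell)=H_n(\Gamma_0;\Z/\ell)\neq0. \]
So $\dim X^a=n$ and $a=1$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

Both parts of Theorem \ref{thm:examples} come from one construction. Let $B$ be a $q$-manifold that agrees with $\R^q$ outside a compact set, with radial function $r$. Let $\psi$ be a compactly supported diffeomorphism of $B$ preserving $r$. Let $g_t$ be metrics with $g_{t+1}=\psi^*g_t$ that equal $dr^2+f(r)^2g_{S^{q-1}}$ for large $r$. On $B\times\R$ consider
\[ G=h^2ds^2+g_{\tau s},\qquad h=1+\mu w(r). \]
The map $T(x,s)=(\psi^{-1}x,s+1/\tau)$ is an isometry. Put $\rho=\tau/k$, $\bar r=\rho r$ and $\bar s=\rho s$. In both cases $\rho^2G$ will converge smoothly on $1\leq\bar r\leq3$, in these coordinates, as $k\to\infty$.

Let $Z$ be a point if $q=n-1$, and $S^{n-1-q}$ otherwise. Embed $Z\times D^q$ in a ball in $T^{n-1}$, where $D^q$ has radius $3$. In the flat torus $T^{n-1}\times\R/\Z$, replace $Z\times D^q\times\R/\Z$ by the part $\bar r\leq3$ of $Z\times(B\times\R)/T^k$. Use the metric $g_Z+\rho^2G$ on $\bar r\leq2$, and interpolate to the flat metric on $2\leq\bar r\leq3$ with a fixed cutoff function of $\bar r$.

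The result $M_k$ is the mapping torus of $\psi^k$ acting on a manifold $W$ that does not depend on $k$. The map $T$ extends to an isometry of $M_k$ of order $k$. Outside $\bar r<1$ the metrics converge smoothly, so only this region needs attention.

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
\textbf{Step 1 (The model).} Let $B$ be the blow-up of $\mathbb C^2$ at the origin, with metric
\[ g=dr^2+e(r)^2\sigma_1^2+f(r)^2(\sigma_2^2+\sigma_3^2). \]
Here $\sum\sigma_i^2$ is the round metric of $S^3$, and $\sigma_1$ is dual to the Hopf fibers. The eigenvalues of the Ricci tensor are
\[ -\frac{e''}e-\frac{2f''}f,\qquad -\frac{e''}e-\frac{2e'f'}{ef}+\frac{2e^2}{f^4},\qquad -\frac{f''}f-\frac{e'f'}{ef}+\frac{4-f'^2}{f^2}-\frac{2e^2}{f^4}. \]
Let $\lambda$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $b>0$ define $e$ and $f$ on $[0,1]$ by
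\[ f'=b(1-\lambda),\qquad e'=\lambda+f',\qquad e(0)=0,\qquad f(0)=\textstyle\int_0^1\lambda. \]
Then $e\leq f$, with equality to infinite order at $r=1$. The first eigenvalue is $|\lambda'|((1-b)/e-2b/f)\geq0$. The second is nonnegative, because $f'\leq b$ and $e\geq\frac12$ wherever $f'\neq0$. The third is at least $2/f^2-O(b)$.

For $r\geq1$ put $e=f$, where $f''=-\frac b2(1-\lambda(r-1))r^{-3}$. Then $f'$ decreases to a positive limit. So $\Ric_g\geq0$ everywhere, and $\Ric_g\geq cr^{-4}$ for $r\geq2$.

\textbf{Step 2 (The twist).} Let $R_t$ be the rotation by the angle $\pi t$ of the imaginary plane in $\mathbb C^2$. Then $R_1$ is complex conjugation, which induces an isometry of $(B,g)$. Let $\beta(r)$ equal $1$ for $r\leq3$ and $0$ for $r\geq4$, and put $\Theta_t(r,y)=(r,R_{t\beta(r)}y)$. Set $\psi=\Theta_1$, and set $g_t=g$ for $r\leq3$ and $g_t=\Theta_t^*g$ for $r\geq1$.

Let $\chi$ be nondecreasing, equal to $0$ for $r\leq2$ and to $1$ for $r\geq5$, with $\chi'>0$ on $[3,4]$. Put $w=\int_r^\infty\chi f^{-3}$. Then $\Delta w=-\chi'f^{-3}$, and $\Hess w$ is $O(r^{-4})$ and vanishes for $r\leq2$. The Ricci tensor of $h^2ds^2+g$ has the blocks $-\Delta h/h$ and $\Ric_g-\Hess h/h$. So for a small fixed $\mu>0$ it is nonnegative, and it is positive on $3\leq r\leq4$.

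Outside this region $G=h^2ds^2+g$. On this region $G$ is locally $C^2$-close to an isometric copy of $h^2ds^2+g$ when $\tau$ is small, uniformly by periodicity. So we can fix $\tau>0$ with $\Ric_G\geq0$. It follows that $M_k$ has $\Ric\geq-C$, $\vol\geq c$ and $\diam\leq C$. Since also $|\Rm|\leq Ck^2$, we get from \cite{CGT} that
\begin{equation}\label{eq:inj}
\injrad(M_k)\geq c/k.
\end{equation}

\textbf{Step 3 (No circle action).} Let $k$ be odd. Collapsing the ball that contains $Z\times D^4$ gives a map $M_k\to T^n$ of degree one, which is an isomorphism on $\pi_1$. By Mayer--Vietoris, $H_2(\widetilde M_k)$ is free on the lifts of the exceptional sphere of $B$, and these are indexed by $\Z^{n-1}$. The element $(v,j)\in\Z^{n-1}\times\Z$ translates the indices by $v$ and multiplies by $(-1)^j$. So no primitive element acts trivially.

Suppose that $S^1$ acts smoothly and effectively on $M_k$. Average the pullbacks of the forms $dx_i$ on $T^n$, and integrate them. This gives a map $M_k\to T^n$ in the same homotopy class that is equivariant with respect to a homomorphism $S^1\to T^n$. A finite subgroup of the kernel preserves orientation and acts freely on a generic fiber, so its order divides the degree. Hence the homomorphism is injective, and the orbits represent a primitive element of $\Z^n$. This deck transformation is the time-one map of a flow, so it acts trivially on $H_2(\widetilde M_k)$. This is a contradiction.
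\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Let $\Sigma$ be an exotic $n$-sphere and $B=\R^{n-1}$. By Cerf's theorem \cite{Ce}, $\Sigma$ is represented by a diffeomorphism $\psi$ of $B$ that preserves $r$ and is supported in a disc inside $1<r<2$. Let $k\equiv1$ modulo the order of $\Sigma$. Then $M_k$ is diffeomorphic to $T^n\#\Sigma$, which has no nontrivial smooth circle action by Assadi--Burghelea \cite{AB}.

Consider pairs $(Y,\gamma)$ consisting of a vector field with $Yr=1$ and a family of metrics on the level spheres of $r$. Such pairs form a convex set. So there is a smooth path with $(Y_{t+1},\gamma_{t+1})=\psi^*(Y_t,\gamma_t)$ that equals $(\partial_r,g_{S^{n-2}})$ outside $1<r<2$. Let $g_t$ be the metric in which the level spheres have metric $f^2\gamma_t$ and unit normal $Y_t$.

On $[0,2]$ take $f=\sinh(Ar)/A$ and $w=r^2$. For $1\leq r\leq2$ the level spheres have shape operator $A+O(1)$ as $A\to\infty$. By the Gauss, Codazzi and Riccati equations, the curvature operator of $g_t$ is $-A^2+O(A)$ there. Fix $A$ so that on this region the curvature operator is negative definite and $\Hess w$ is positive definite. Extend $f$ and $w$ to smooth convex functions that are affine for $r\geq3$.

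Take $\tau=k^{-2}$ and $\mu=\rho=k^{-3}$. Outside $1\leq r\leq2$, the metric $G$ is a warped product with convex warping function over a nonpositively curved base, so $\sec\leq0$. On $1\leq r\leq2$ the slices $B\times\{s\}$ have second fundamental form $\tau\dot g_t/2h$. Write a bivector as $\xi+\nu\wedge\zeta$, where $\nu$ is the unit normal of the slice and $\xi,\zeta$ are tangent to it. The same three equations bound the curvature form of $G$ on this bivector by
\[ -(c-C\tau^2)|\xi|^2+C\tau|\xi||\zeta|-(c\mu-C\tau^2)|\zeta|^2. \]
This is nonpositive for large $k$, because $\tau^2/\mu\to0$. So $(B\times\R,\rho^2G)$ is a Hadamard manifold.

The isometry $T^k$ changes the $1$-Lipschitz function $\bar s$ by $1$, so the quotient has injectivity radius at least $\frac12$. For $\bar r\geq3\rho$, the warping functions $\rho f(\bar r/\rho)$ and $1+\rho w(\bar r/\rho)$ are affine with convergent coefficients. This gives the required convergence, as well as the bounds on volume and diameter.
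\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to find one example with $|\Isom|\geq(2D/\eps)^c$ and another with $|\Isom|\geq e^{c\sqrt\Lambda D}$, and to take the better of the two.

For the first, rescale so that $D$ is the diameter bound of Theorem \ref{thm:examples}(1). If $A$ is large, then $-\Lambda$ lies below the Ricci bound of those examples. By \eqref{eq:inj} we can use $M_k$ with $k$ the largest odd integer below $c/\eps$.

For the second, rescale so that $\Lambda=n-1$. Fix a closed arithmetic hyperbolic $n$-manifold defined by a quadratic form. Its principal congruence covers $M_j$ of level $\mathfrak p^j$ are regular. For large $j$ they have volume at most $e^{Cj}$, injectivity radius at least $cj$ (see \cite{GL}), and a uniform spectral gap \cite{BuS}. Hence $\diam(M_j)\leq Cj$, and the deck group has order at least $e^{cj}$. Closed hyperbolic manifolds have no circle actions. Take the largest $j$ with $Cj\leq D$. Then $\injrad(M_j)\geq cD\geq\eps$ if $A$ is large.
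\end{proof}

\section{Detecting lattices among short elements}\label{sec:lattice}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
The numbers $R_j$ and $T_j$ below, and all norms and exponents to which we apply (a)--(d), are bounded by powers of $Q$ that depend only on $m$. We take $\kappa$ so large that (a)--(d) apply throughout.

\textbf{Step 1 (Free tuples).} Put $R_j=(2mQ^2)^{j-1}$. Let $T_{m+1}$ be the least integer exceeding $((m+1)Q^2R_{m+1})^m$, and put $T_j=3mT_{j+1}^3$ for $j\leq m$. Call a $j$-tuple $(a_1,\dots,a_j)$ in $S(R_j)$ \emph{free} if $a^k:=\prod a_i^{k_i}\neq1$ for all $k\in\Z^j$ with $0<|k|\leq T_j$.

By (b), an element of norm $1$ is a free $1$-tuple. There is no free $(m+1)$-tuple, since the products $a^k$ with $0\leq k_i\leq T_{m+1}$ would be too many for (c). Fix a free $r$-tuple with $r\leq m$ maximal. Write $R=R_r$, $R'=R_{r+1}$ and $T=T_{r+1}$.

\textbf{Step 2 (Coordinates).} By maximality, each $b\in S(R')$ satisfies a relation $b^q=a^k$ with $1\leq q\leq T$ and $|k|\leq T$. Put $\ell(b)=k/q\in\mathbb Q^r$. Clearing denominators and using $T_r\geq3T^3$, we see that $\ell$ is well defined, and that $\ell(bb')=\ell(b)+\ell(b')$ when $b,b',bb'\in S(R')$.

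Let $k$ be the integer part of $\ell(b)$, and put $b'=ba^{-k}$. Then $b'^q=a^{k'}$ with $0\leq k_i'<q$, so (b) gives $\|b'\|\leq mQR$. Also $\ell(b')=\ell(b)-k$. Therefore
\[ L:=\ell(S(R'))+\Z^r=\ell(S(mQR))+\Z^r. \]
This is a group because $2mQR\leq R'$, and it contains $\Z^r$ with finite index.

Suppose that $b_1,b_2,b_3\in S(R')$ and $\sum\ell(b_i)=k\in\Z^r$. Then $b_1b_2b_3a^{-k}$ has order at most $T^3$, so it is trivial by (b). It follows that $\iota(\ell(b)+k)=ba^k$ is a well-defined homomorphism. It is nontrivial, since $\iota(e_1)=a_1$, and it satisfies $\|\iota(l)\|\leq H(1+|l|)$.

\textbf{Step 3 (The linear action).} For $\gamma\in\Omega$ define a linear map by $\gamma_*e_i=\ell(\gamma a_i\gamma^{-1})$. Its norm is at most $mT\leq H$. We claim that
\begin{equation}\label{eq:equiv}
\ell(\gamma b\gamma^{-1})=\gamma_*\ell(b)\quad\text{whenever } b,\gamma b\gamma^{-1}\in S(R').
\end{equation}
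Indeed, write $b^q=a^k$ as above. The element $l=q\ell(\gamma b\gamma^{-1})-\gamma_*k$ of $L$ satisfies $\iota(l)=1$ and $|l|\leq(m+1)T^2$. Some multiple $q'l$ with $1\leq q'\leq T$ is integral, so $l=0$ by freeness.

By (d), equation \eqref{eq:equiv} applies to all $b\in S(mQR)$. Hence $\gamma_*L\subseteq L$ and $\iota(\gamma_*l)=\gamma\iota(l)\gamma^{-1}$. Taking $b=\gamma'a_i\gamma'^{-1}$ shows that $(\gamma\gamma')_*=\gamma_*\gamma'_*$ whenever $\gamma,\gamma',\gamma\gamma'\in\Omega$.

Since $X$ is simply connected, $I$ is generated by $\Omega$ and is defined by relations of this form, by Macbeath's theorem \cite[I.8.10]{BH} applied to $B(p,2D)$. So $\gamma\mapsto\gamma_*$ extends to an action of $I$. Finally, the elements of $S(R')$ commute with the $a_i$ and generate $\iota(L)$, so $\iota(L)$ acts trivially.
\end{proof}

\end{document}
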